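\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\e}{\epsilon}
\newcommand{\vare}{\varepsilon}
\newcommand{\tf}{\tilde f}
\newcommand{\te}{\tilde e}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\mi}[1]{(-)^{#1}}
\newcommand{\pl}[1]{(+)^{#1}}

\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\SSOT}{SSOT}
\DeclareMathOperator{\GT}{GT}
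\DeclareMathOperator{\Up}{Up}
\DeclareMathOperator{\Down}{Down}
\DeclareMathOperator{\diag}{diag}

\title[Crystals on oscillating tableaux of types $B$, $C$, $D$]{Crystal structure on semistandard oscillating tableaux of types $B$, $C$ and $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee constructed an explicit $\mathfrak{sp}_{2m}$-crystal structure on King tableaux. We extend his theorem to types $B$, $C$, $D$ and all dominant weights, spin weights included. One local bracketing rule realizes every irreducible crystal on semistandard oscillating tableaux, or equivalently on Berenstein--Zelevinsky patterns. We also extend Lee's operators to an $\mathfrak{so}_{2m+1}$-crystal on Sundaram tableaux. As applications, we prove Lee's conjecture on the product of a symplectic character and a Schur function, together with an orthogonal version, and we find inside his set of tableaux a subset that counts the symplectic Littlewood--Richardson coefficients. The Naito--Sagaki branching rule follows as a special case.
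\end{abstract}

\maketitle

\section{Introduction}

King tableaux \cite{Kin} compute the characters of $Sp(2m)$ by adding a single flag condition to the rule for Schur polynomials. They are simpler than Kashiwara--Nakashima tableaux \cite{KN}, but they do not come with crystal operators. Lee \cite[Theorem 2.8]{Lee} supplied such operators. He rewrote a King tableau as a semistandard oscillating tableau and defined $\te_i$ by a bracketing rule involving only the letters $i,\overline i,i+1,\overline{i+1}$. The orthogonal Lie algebras have models of the same kind, namely the tableaux of Koike--Terada \cite{KT} and Sundaram \cite{Sun} and the patterns of Berenstein--Zelevinsky \cite{BZ1} and Proctor \cite{Pro}. Hartwig and Kingston \cite{HK} suggested that symplectic and orthogonal patterns should admit explicit crystal operators, and Buciumas and Scrimshaw \cite{BS} proposed a conjectural crystal structure on Sundaram tableaux.

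In this paper we extend Lee's theorem to all three types and all dominant weights (Theorem \ref{main}). The operators are given by one local bracketing rule, which in type $C$ agrees with Lee's. We also show that Lee's operators $\te_i$, $i>0$, acting on the finite entries of a Sundaram tableau, are part of an $\mathfrak{so}_{2m+1}$-crystal structure (Theorem \ref{sund}). In that structure $\te_0$ is explicit, but we do not give a local rule for it.

The closest earlier results are the following. Choi, Kim and Lee \cite{CKL} introduced the oscillating tableaux of types $B$ and $D$ in order to study $q$-weight multiplicities. For multiples of the last fundamental weight, Kwon \cite{Kwo} (types $B$, $C$) and Jang and Kwon \cite{JK1} (type $D$) realized the crystals on matrices, and bracketing rules on Lusztig data were developed in \cite{SST}. Littelmann \cite{Lit} identified patterns with string parameters, and Watanabe \cite{Wat} recently related Kashiwara--Nakashima tableaux to the patterns for the chain $\mathfrak{so}_N\supset\mathfrak{so}_{N-1}$. Any such bijection transports a crystal structure. What is new here is a direct local rule for every weight.

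The proof keeps Lee's idea of passing to symmetric matrices. We do this with Fomin's growth diagrams \cite{Fom}, in the spirit of \cite{SS,Kra}, and obtain a tensor product decomposition for arbitrary skew oscillating tableaux. The remaining verifications take place in rank two.

There are two applications. Lee conjectured that highest weight skew oscillating tableaux decompose the product of a symplectic character and a Schur function $s_\mu$ \cite[Conjecture 6.2]{Lee}, and he proved this when $\mu_1\le 3$ or $\mu$ is a row. We prove it for all $\mu$, and also for the orthogonal groups (Theorem \ref{prod}). He further asked for a subset of these tableaux that counts the Littlewood--Richardson coefficients of the symplectic group. We give one by showing that the tableaux in Nakashima's rule \cite{Nak} all belong to his set (Theorem \ref{LR}). The same argument extends to tensor products the branching rule conjectured by Naito and Sagaki \cite{NS} and proved in \cite{ST,NSW,Mun}. On the other hand, the main theorem itself has no local extension to skew shapes (Proposition \ref{nogo}). We do not compare our crystals with the bijection of Sheats \cite{She} or with the proposal in \cite{BS}.

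Section 2 contains the definitions and the main theorems, and Section 3 describes the operators. Section 4 constructs the bijections, Section 5 proves the main theorems, and Section 6 contains the applications.

\section{Definitions and the main result}

Let $X\in\{B,C,D\}$, and let $\mathfrak g$ be $\mathfrak{so}_{2m+1}$, $\mathfrak{sp}_{2m}$ or $\mathfrak{so}_{2m}$ accordingly, with $m\ge2$ in type $D$. The simple roots are $\alpha_i=\e_{i+1}-\e_i$ for $1\le i<m$, and
$$\alpha_0=\e_1\quad (B),\qquad \alpha_0=2\e_1\quad (C),\qquad \alpha_0=\e_1+\e_2\quad (D).$$
An integral weight $\Lambda=\sum\Lambda_k\e_k$ is dominant if $\Lambda_m\ge\dots\ge\Lambda_1\ge0$ in types $B$ and $C$, and if $\Lambda_m\ge\dots\ge\Lambda_2\ge|\Lambda_1|$ in type $D$. We write $\N=\{0,1,2,\dots\}$ and $x_+=\max(x,0)$. For partitions, $\lambda'$ is the conjugate of $\lambda$, and $\mu\prec\lambda$ means $\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\cdots$.

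\subsection{Patterns and tableaux}

\begin{definition}
A \emph{pattern} in $\GT^X(\Lambda)$ consists of rows $x^k,y^k$ for $1\le k\le m$, where $y^k$ has length $k$ and $y^m=(\Lambda_m,\dots,\Lambda_1)$. We require
$$y^k_j\ge x^k_j\ge y^k_{j+1},\qquad x^k_j\ge y^{k-1}_j\ge x^k_{j+1}$$
whenever the entries exist. All entries lie in $\Lambda_m+\mathbb Z$, with one exception stated below.
\begin{enumerate}
\item In types $B$ and $C$, the row $x^k$ has length $k$ and $x^k_k\ge0$. In type $B$, the entry $x^k_k$ may be any element of $\frac12\N$. The coefficient of $\e_k$ in the weight is $2|x^k|-|y^k|-|y^{k-1}|$.
\item In type $D$, the row $x^k$ has length $k-1$, and for $k\ge2$
$$x^k_{k-1}\le y^k_k+y^{k-1}_{k-1}+\min(y^k_{k-1},y^{k-1}_{k-2}),\qquad\text{where } y^1_0=+\infty.$$
The coefficient of $\e_k$ in the weight is $|y^k|+|y^{k-1}|-2|x^k|$.
\end{enumerate}
Here $|x|$ denotes the sum of the entries of $x$.
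\end{definition}

Up to notation these are the patterns of \cite{BZ1}. A pattern of type $C$ is a \emph{King tableau}: a semistandard tableau in $1<\overline1<\dots<m<\overline m$ with all entries of row $k$ at least $k$. The entries $\le k$ fill $x^k$, and the entries $\le\overline k$ fill $y^k$. In type $B$ with $\Lambda\in\mathbb Z^m$ we get Koike--Terada tableaux, where a half-integer $x^k_k$ records an extra letter of weight zero at the start of row $k$.

A \emph{Sundaram tableau} of shape $\mu$, with $\ell(\mu)\le m$, is a King tableau together with a vertical strip of entries $\infty$ that completes its shape to $\mu$. Its weight is the weight of the King tableau.

\subsection{Semistandard oscillating tableaux}

Put $\Delta_B=\N$, $\Delta_C=2\N$ and $\Delta_D=\{0\}$.

\begin{definition}
A \emph{strip} of type $X$ from $\lambda$ to $\mu$ is a tuple $S=(\lambda,\zeta,\mu;d)$ with $\lambda\succ\zeta\prec\mu$ and $d\in\Delta_X$. Its \emph{size} is $|\lambda/\zeta|+|\mu/\zeta|+d$, and its \emph{level} is
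$$\lev(S)=\begin{cases}2\max(\lambda_1,\mu_1)+d&\text{in types }B,C,\\ \lambda_1+\mu_1-\zeta_1+\max(\lambda_2,\mu_2)&\text{in type }D.\end{cases}$$
A \emph{semistandard oscillating tableau} (SSOT) from $\lambda$ to $\nu$ is a sequence $T$ of strips $S_k=(\lambda^{k-1},\zeta^k,\lambda^k;d_k)$, $1\le k\le m$, with $\lambda^0=\lambda$ and $\lambda^m=\nu$. We put $\size(T)=(\size S_1,\dots,\size S_m)$ and $\lev(T)=\max_k\lev(S_k)$.
\end{definition}

Let $\SSOT^X_n(\lambda,\nu;m)$ be the finite set of such $T$ with $\lev(T)\le n$, where $n$ is even in type $C$. We omit $\lambda$ when it is empty. The \emph{weight} of $T$ is
$$\wt(T)=\sum_k\left(\tfrac n2-\size S_k\right)\e_k.$$
In type $D$ these are the reverse oscillating tableaux of \cite{CKL}. In types $C$ and $B$, they become the tableaux of \cite{Lee} and the generalized tableaux of \cite{CKL} after the change of coordinates in Section \ref{patterns}.

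\subsection{Main theorems}

Let $\B(\Lambda)$ be the crystal of the irreducible $\mathfrak g$-module of highest weight $\Lambda$.

\begin{thm}\label{main}
Let $X\in\{B,C,D\}$ and let $\Lambda$ be any dominant weight. Choose $n$ with $\frac n2-\Lambda_m\in\N$, and put $\nu=(\frac n2-\Lambda_1,\dots,\frac n2-\Lambda_m)$.
\begin{enumerate}
\item There is an explicit weight-preserving bijection $\GT^X(\Lambda)\to\SSOT^X_n(\nu;m)$.
\item The operators of Section \ref{ops} make both sets into crystals isomorphic to $\B(\Lambda)$. For $i>0$, the operators $\te_i,\tf_i$ read and change only $S_i$ and $S_{i+1}$. The operators $\te_0,\tf_0$ read and change only $S_1$ in types $B,C$, and only $S_1,S_2$ in type $D$.
\item In type $C$, the bijection and the operators are those of \cite{Lee}.
\end{enumerate}
\end{thm}

\begin{thm}\label{sund}
The Sundaram tableaux of shape $\mu$ carry an explicit crystal structure isomorphic to the $\mathfrak{so}_{2m+1}$-crystal $\B(\mu_m\e_1+\dots+\mu_1\e_m)$. For $i>0$, the operators $\te_i,\tf_i$ fix the entries $\infty$ and act on the remaining King tableau by Lee's rule.
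\end{thm}

\section{Crystals and RSK algorithm}

\subsection{Background}

A crystal is \emph{seminormal} if $\vare_i$ and $\varphi_i$ measure the lengths of its strings. It is \emph{regular} if it is a disjoint union of crystals of finite-dimensional irreducible modules.

We use Kashiwara's tensor product, computed by signatures. In a word in $+$ and $-$, repeatedly pair off an adjacent $+-$. Then $\tf$ changes the leftmost unpaired $+$ to $-$, and $\te$ changes the rightmost unpaired $-$ to $+$. The result is $0$ if there is no such sign. Neither operator changes the pairing. Signatures of tensor factors are concatenated.

We use two known facts.

\smallskip\noindent
(F1) \cite[Proposition 2.4.4]{KMN} A finite seminormal crystal of finite type is regular if its restriction to every pair of indices is regular.

\smallskip\noindent
(F2) \cite{Lus,BZ2} Consider a root system of rank two and a simple root $\alpha_j$. List the positive roots in the convex order that starts with $\alpha_j$. Then $\B(\infty)$ is parametrized by the \emph{$j$-data}, which assign a multiplicity in $\N$ to each positive root. The weight is minus the corresponding sum of roots, $\vare_j$ is the first multiplicity, and $\te_j$ lowers that multiplicity by one. The two data of an element are related as follows.
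\begin{itemize}
\item In type $A_2$, $(t_1,t_2,t_3)$ corresponds to $(t_2+t_3-\pi,\ \pi,\ t_1+t_2-\pi)$, where $\pi=\min(t_1,t_3)$.
\item In type $B_2=C_2$, let $t$ be the datum of the long simple root and $p$ that of the short one. Then
\begin{equation}\label{trans}
p=(t_2+2t_3+t_4-\pi_2,\ \ \pi_2-\pi_1,\ \ 2\pi_1-\pi_2,\ \ t_1+t_2+t_3-\pi_1),
\end{equation}
where $\pi_c=\min(ct_1+t_2,\ ct_1+t_4,\ ct_3+t_4)$ for $c=1,2$. The same formula sends $(p_4,p_3,p_2,p_1)$ to $(t_4,t_3,t_2,t_1)$.
\end{itemize}

\begin{lemma}\label{recog}
Let $Y$ be a nonempty seminormal crystal. Suppose that an injection $\iota:Y\to\B(\infty)$ commutes with every $\te_j$, where $\iota(0)=0$, and that $\wt(y)=\Lambda+\wt\iota(y)$ for a fixed $\Lambda$. Then $Y\cong\B(\Lambda)$.
\end{lemma}

\begin{proof}
For $b=\iota(y)$ we have $\vare_j(y)=\vare_j(b)$, so $\varphi_j(y)=\vare_j(b)+\langle\Lambda+\wt b,\alpha_j^\vee\rangle$. The image of $\iota$ is closed under the $\te_j$, so it contains the highest element $u_\infty$, and $\Lambda$ is dominant. The image is therefore the set of elements reached from $u_\infty$ by applying $\tf_j$ to $b$ only when the displayed value of $\varphi_j$ is positive. This description depends only on $\Lambda$. It applies equally to Kashiwara's embedding $\B(\Lambda)\to\B(\infty)$ \cite{Kas}.
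\end{proof}

\subsection{Crystals on chains of partitions}

Let $\Up(\eta,\nu)$ be the set of chains $\eta=\beta^0\prec\dots\prec\beta^m=\nu$, that is, of skew semistandard tableaux. It is a regular $\gl_m$-crystal. If $(\beta^{i-1},\beta^i,\beta^{i+1})=(\alpha,\beta,\gamma)$, its $i$-signature is
$$\sU(\alpha,\beta,\gamma)=\sU_1\sU_2\cdots,\qquad \sU_r=\mi{\gamma_r-\beta_r}\pl{\beta_r-\alpha_r},$$
and $\tf_i$ lowers $\beta_r$ by one when it acts in $\sU_r$.

Let $\Down(\lambda,\eta)$ be the set of decreasing chains of length $m$ from $\lambda$ to $\eta$. To $\gamma\succ\beta\succ\alpha$ we attach the mirror image of the word above, obtained by reversing it and exchanging the signs:
$$\sD(\gamma,\beta,\alpha)=\cdots\sD_2\sD_1,\qquad \sD_r=\mi{\beta_r-\alpha_r}\pl{\gamma_r-\beta_r}.$$
Here $\tf_i$ raises $\beta_r$ by one when it acts in $\sD_r$. This is the crystal $\Up(\eta,\lambda)$ with $\tf_i$ and $\te_{m-i}$ exchanged, so it is also regular.

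Finally, put $\sR(x_1,x_2)=\mi{x_2}\pl{x_1}$, with $\tf(x_1,x_2)=(x_1-1,x_2+1)$. This is the signature of a one-row tableau.

\subsection{Crystal structure on symmetric matrices}

For $(d,a,d')$ with $a\in\N$ and $d,d'\in\Delta_X$, define a word $\sZ(d,a,d')$ as follows. In type $D$ it is empty. In types $B$ and $C$ it is
$$\sZ(d,a,d')=\mi{a+(d'-d)_+}\pl{a+(d-d')_+},$$
and when it contains a $+$ we put
\begin{equation}\label{Zrule}
\tf(d,a,d')=\begin{cases}(d-2,a+1,d')&\text{if }d\ge d'+2,\\ (d',a,d)&\text{if }d=d'+1,\\ (d,a-1,d'+2)&\text{if }d\le d'.\end{cases}
\end{equation}
This changes the leftmost $+$ of $\sZ$ to $-$, and it preserves
$$L=2a+\max(d,d')\quad\text{and}\quad s=\min(d,d').$$
The triples with given $(L,s)$ form one string, and $\te$ is the inverse of $\tf$.

Let $\M^X$ be the set of symmetric $m\times m$ matrices over $\N$ with diagonal entries in $\Delta_X$. The $\gl_m$-weight of $M$ is its vector of row sums. Its $i$-signature is
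\begin{equation}\label{Msig}
\prod_{k<i}\sR(M_{ki},M_{k,i+1})\cdot\sZ(M_{ii},M_{i,i+1},M_{i+1,i+1})\cdot\prod_{k>i+1}\sR(M_{ik},M_{i+1,k}),
\end{equation}
with $k$ increasing in both products. The operators act on the entries shown and on their mirror images. The next lemma is known \cite{Kwo,JK1}; we include a proof to fix conventions.

\begin{lemma}\label{mat}
We have $\M^B\cong\bigsqcup_\sigma\B(\sigma)$ as $\gl_m$-crystals, where $\sigma$ runs over partitions with at most $m$ parts. The highest elements are the matrices $\diag(\sigma)$. The subset $\M^C$ is the union of the components for which all parts of $\sigma$ are even. For $m=3$, the crystal $\M^D$ is regular.
\end{lemma}

\begin{proof}
On arbitrary square matrices over $\N$, let $\te_i^P$ act through the signature $\prod_k\sR(M_{ki},M_{k,i+1})$, and let $\te^Q_i$ be its transpose. The column RSK correspondence $M\mapsto(P(M),Q(M))$ satisfies $Q(M)=P(M^\top)$. It turns $\te^P_i$ and $\te^Q_i$ into the usual operators on $P$ and on $Q$ \cite{DK,vL}. So it suffices to show that \eqref{Msig} defines the operator $\te_i^Q\te_i^P$ on symmetric matrices.

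Write $(d,a,d')=(M_{ii},M_{i,i+1},M_{i+1,i+1})$. The central $2\times2$ block contributes $\sR(d,a)\sR(a,d')$ to both signatures. This word has $s$ pairs and reduces to $\sZ(d,a,d')$, so the block has RSK shape $(L,s)$.

If $\te_i^P$ acts outside the block, it does not change rows $i$ and $i+1$, and $\te^Q_i$ then makes the mirror change. If $\te_i^P$ acts inside the block, the block keeps its $Q$-tableau, so $\te_i^Q$ also acts inside it. The block then becomes the preceding symmetric matrix of shape $(L,s)$, in agreement with \eqref{Zrule}.

Clearly $\diag(\sigma)$ is highest, and \eqref{Zrule} preserves $\M^C$. In type $D$ with $m=3$, the matrices with $M_{12}+M_{13}+M_{23}=k$ form the crystal $\B(k,k,0)$.
\end{proof}

\subsection{Crystal structure on SSOT}\label{ops}

Given partitions $\alpha\succ\eta\prec\beta$ and $a\in\N$, Fomin's local rule defines a partition $\gamma=\Gamma(\alpha,\beta;\eta,a)$ by
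\begin{equation}\label{Gamma}
\gamma_1=\max(\alpha_1,\beta_1)+a,\qquad \gamma_{r+1}=\max(\alpha_{r+1},\beta_{r+1})+\min(\alpha_r,\beta_r)-\eta_r.
\end{equation}
For fixed $\alpha$ and $\beta$, this is a bijection from the pairs $(\eta,a)$ to the partitions $\gamma$ with $\alpha\prec\gamma\succ\beta$. It satisfies $|\gamma|+|\eta|=|\alpha|+|\beta|+a$.

Let $i>0$. Whenever we consider two consecutive strips, we write
\begin{equation}\label{two}
S_i=(\lambda,\zeta,\mu;d),\qquad S_{i+1}=(\mu,\xi,\nu;d'),\qquad \mu=\Gamma(\zeta,\xi;\eta,a).
\end{equation}
The last equation defines $\eta$ and $a$.

\begin{definition}\label{defops}
The $i$-signature of $T$ is
$$\sD(\lambda,\zeta,\eta)\cdot\sZ(d,a,d')\cdot\sU(\eta,\xi,\nu).$$
The operators $\te_i,\tf_i$ change $\zeta$, $(d,a,d')$ or $\xi$ according to this signature, and then recompute $\mu=\Gamma(\zeta,\xi;\eta,a)$.

Suppose now that $\lambda^0=\emptyset$. The operator $\tf_0$ raises $d_1$ by $1$ in type $B$ and by $2$ in type $C$. In type $D$ it adds a box to the one-row partition $\lambda^1$. The result is $0$ if the level then exceeds $n$. The operator $\te_0$ is the inverse of $\tf_0$.
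\end{definition}

We have $\size S_i=|\lambda/\zeta|+|\xi/\eta|+a+d$ and $\size S_{i+1}=|\zeta/\eta|+|\nu/\xi|+a+d'$. Hence the number of signs $+$ minus the number of signs $-$ is $\size S_i-\size S_{i+1}=\langle\wt T,\alpha_i^\vee\rangle$, and $\tf_i$ lowers the weight by $\alpha_i$. In type $D$, the operator $\tf_0$ raises the number $a$ attached to $S_1,S_2$ by one.

\begin{example}
In type $B$, let $S_i=((3,1),(2),(4,1);1)$ and $S_{i+1}=((4,1),(3,1),(3,2);0)$. Then $\eta=(2)$ and $a=1$, and
$$\sD_2\mid\sD_1\mid\sZ\mid\sU_1\mid\sU_2\quad=\quad{+}\mid{+}\mid{-}{+}{+}\mid{+}\mid{-}{+}.$$
So $\tf_i$ acts in $\sD_2$, giving $\zeta=(2,1)$ and $\mu=(4,1,1)$. A second application acts in $\sZ$ and changes $(d,d')$ from $(1,0)$ to $(0,1)$.
\end{example}

\section{Bijections for main theorems}

\subsection{From patterns to SSOT}\label{patterns}

In types $B$ and $C$, the \emph{peak} of a strip $(\lambda,\zeta,\mu;d)$ is $\kappa=\Gamma(\lambda,\mu;\zeta,d/2)$. In type $B$ its first part may be a half-integer. The triple $\lambda\prec\kappa\succ\mu$ determines the strip, and
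$$\size(S)=2|\kappa|-|\lambda|-|\mu|,\qquad \lev(S)=2\kappa_1.$$
In type $C$, such triples are Lee's oscillating horizontal strips, and $\lev(T)\le 2g$ is his condition $c(T)\le g$.

\begin{proof}[Proof of Theorem \ref{main}(1)]
If $\lambda^0=\emptyset$, then $\lambda^k$ and the peak $\kappa^k$ of $S_k$ have at most $k$ parts, and $\zeta^k$ has at most $k-1$ parts. Put
$$y^k_j=\tfrac n2-\lambda^k_{k+1-j},\qquad x^k_j=\begin{cases}\frac n2-\kappa^k_{k+1-j}&\text{in types }B,C,\\[2pt] \frac n2-\zeta^k_{k-j}&\text{in type }D.\end{cases}$$
The interlacing conditions correspond to each other, and so do the weights. The inequality $\lev(S_k)\le n$ becomes $x^k_k\ge0$ in types $B$ and $C$. In type $D$ with $k\ge2$ it becomes the upper bound on $x^k_{k-1}$, and $\lev(S_1)\le\lev(S_2)$ always holds. The map is invertible because all entries of a pattern are at most $\Lambda_m\le\frac n2$.
\end{proof}

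In type $C$ this bijection takes complements in rectangles, so it is Lee's map $\Psi_{m,n/2}$.

\subsection{From SSOT to symmetric matrices}

\begin{lemma}\label{ins}
Fix $\eta\prec\alpha$. For $x_1,x_2\in\N$ and a chain $\eta=\beta^0\prec\beta^1\prec\beta^2$, put $\gamma^0=\alpha$ and $\gamma^j=\Gamma(\gamma^{j-1},\beta^j;\beta^{j-1},x_j)$ for $j=1,2$. Then the map
$$\sR(x_1,x_2)\otimes\sU(\beta^0,\beta^1,\beta^2)\longmapsto\sU(\gamma^0,\gamma^1,\gamma^2)$$
commutes with $\te$ and $\tf$. In particular these operators do not change $\gamma^2$. By mirror symmetry, the same holds for
$$\sD(\beta^2,\beta^1,\beta^0)\otimes\sR(x_2,x_1)\longmapsto\sD(\gamma^2,\gamma^1,\gamma^0).$$
\end{lemma}

\begin{proof}
Take a semistandard tableau of shape $\alpha$ with entries $\le0$. By reverse bumping, write it as $P_0\leftarrow w_0$, where $P_0$ has shape $\eta$ and $w_0$ is weakly increasing. Extend $P_0$ to a tableau $P$ by filling $\beta^j/\beta^{j-1}$ with $j$, and let $w=w_01^{x_1}2^{x_2}$. The rule \eqref{Gamma} computes row insertion \cite{Fom}: the entries $\le j$ of $P\leftarrow w$ fill $\gamma^j$. Row insertion $w\otimes P\mapsto(P\leftarrow w)$ commutes with the crystal operators. Now restrict to the letters $1$ and $2$.
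\end{proof}

Given an SSOT $T$ from $\lambda$ to $\nu$, we define partitions $\pi(k,l)$ for $0\le k\le l\le m$ and a matrix $M\in\M^X$. Start with $\pi(k,k)=\lambda^k$, $\pi(k-1,k)=\zeta^k$ and $M_{kk}=d_k$. For $1\le k<l\le m$, by induction on $l-k$, define $\pi(k-1,l)$ and $M_{kl}$ by
\begin{equation}\label{grow}
\pi(k,l-1)=\Gamma\big(\pi(k-1,l-1),\pi(k,l);\ \pi(k-1,l),M_{kl}\big).
\end{equation}
Let $\Phi(T)=T^-\otimes M\otimes T^+$, where $T^-=(\pi(0,l))_{l=0}^m$ and $T^+=(\pi(k,m))_{k=0}^m$.

\begin{proposition}\label{decomp}
The map $\Phi$ is a bijection from the set of all SSOT from $\lambda$ to $\nu$ with $m$ strips, of any level, to
$$\bigsqcup_\eta\Down(\lambda,\eta)\otimes\M^X\otimes\Up(\eta,\nu).$$
It takes $\size(T)$ to the $\gl_m$-weight, and it commutes with $\te_i,\tf_i$ for $i>0$.
\end{proposition}

\begin{proof}
Bijectivity and the statement on sizes follow from the properties of $\Gamma$. Fix $i$. For $k\le i-1$ and $l\ge i+1$, put
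\begin{align*}
\sD^{(k)}&=\sD(\pi(k,i-1),\pi(k,i),\pi(k,i+1)),\\
\sU^{(l)}&=\sU(\pi(i-1,l),\pi(i,l),\pi(i+1,l)).
\end{align*}
The $i$-signature of $T$ is $\sD^{(i-1)}\,\sZ\,\sU^{(i+1)}$. The $i$-signature of $\Phi(T)$ is the word \eqref{Msig}, preceded by $\sD^{(0)}$ and followed by $\sU^{(m)}$.

Apply $\te_i$ or $\tf_i$ to $\Phi(T)$ and rebuild the diagram by \eqref{grow}. The partitions $\pi(k,l)$ with $k<i<l$ do not change, since they depend only on data that the operator leaves fixed. Hence Lemma \ref{ins} applies to each of the steps
$$\sD^{(k-1)}\otimes\sR(M_{ki},M_{k,i+1})\mapsto\sD^{(k)},\qquad \sR(M_{il},M_{i+1,l})\otimes\sU^{(l)}\mapsto\sU^{(l-1)},$$
where $1\le k<i$ and $i+1<l\le m$. Composing these steps shows that $S_i$ and $S_{i+1}$ change as in Definition \ref{defops}. The lemma also shows that all $\pi(k,i-1)$ and all $\pi(i+1,l)$ are unchanged. Therefore the other strips are unchanged.
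\end{proof}

\subsection{Comparison with Lee's operators}\label{compare}

Consider two strips \eqref{two} of type $C$, with peaks $\kappa$ and $\theta$, and put $\omega=\Gamma(\kappa,\theta;\mu,0)$. The operation $\uparrow$ of \cite[Section 3.4]{Lee} is this instance of \eqref{Gamma}. Lee's multiset $C_i(T)$ consists of the row numbers of $\kappa/\lambda$ and the negatives of those of $\omega/\theta$. His multiset $D_i(T)$ consists of the row numbers of $\omega/\kappa$ and the negatives of those of $\theta/\nu$. So his operators are defined by the signature
\begin{equation}\label{leesig}
\sD(\omega,\theta,\nu)\cdot\sU(\lambda,\kappa,\omega).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(3)]
The nine partitions on the left form a growth diagram, whose four cells carry the entries on the right:
$$\begin{matrix}\lambda&\kappa&\omega\\ \zeta&\mu&\theta\\ \eta&\xi&\nu\end{matrix}\qquad\qquad\begin{pmatrix}d/2&0\\ a&d'/2\end{pmatrix}.$$
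Apply Lemma \ref{ins} twice to the columns and twice to the rows. An operator acting on the right column fixes the top row, and conversely. Thus \eqref{leesig} defines the same operators as
$$\sD(\lambda,\zeta,\eta)\cdot\sR(\tfrac d2,a)\,\sR(0,\tfrac{d'}2)\,\sR(\tfrac d2,0)\,\sR(a,\tfrac{d'}2)\cdot\sU(\eta,\xi,\nu).$$
The four middle factors reduce to $\sZ(d,a,d')$. Their leftmost unpaired $+$ lies in the first factor if $d>d'$, and in the last factor otherwise. This gives \eqref{Zrule}. The argument holds for arbitrary $\lambda$, so it covers skew tableaux as well. Finally, Lee's $\tf_0$ adds a box to the first peak, which raises $d_1$ by $2$.
\end{proof}

\section{Crystal structure on SSOT}

\subsection{Invariance of the level}

\begin{lemma}\label{level}
For $i>0$, the operators $\te_i,\tf_i$ preserve $\max(\lev S_i,\lev S_{i+1})$.
\end{lemma}

\begin{proof}
Use the notation \eqref{two}. For a run $W$ of consecutive blocks in the $i$-signature, let $p(W)$ be the number of pairs inside $W$. The operators preserve $p(W)$, as well as $\lambda,\eta,\nu,L,s$. In type $D$ they also preserve $a$. We express the maximum in terms of these quantities.

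In types $B$ and $C$, we have $\mu_1=\max(\zeta_1,\xi_1)+a$, so the maximum equals
$$\max(2\lambda_1+d,\ 2\zeta_1+L,\ 2\nu_1+d',\ 2\xi_1+L).$$
Now $p(\sD_1\sZ)=\min(\lambda_1-\zeta_1,\ a+(d'-d)_+)$. Checking the cases $d\ge d'$ and $d<d'$ gives
$$\max(2\lambda_1+d,\ 2\zeta_1+L)=2\lambda_1+\max\big(s,\ L-2p(\sD_1\sZ)\big).$$
Symmetrically, $\max(2\nu_1+d',2\xi_1+L)=2\nu_1+\max\big(s,L-2p(\sZ\sU_1)\big)$.

In type $D$, substituting \eqref{Gamma} for $\mu_1$ and $\mu_2$ gives
\begin{align*}
\lev S_i-a&=\max\big(\lambda_1+\lambda_2,\ \lambda_1+\lambda_2+\xi_1-\zeta_1,\ \lambda_1+\xi_1-\eta_1+\max(\zeta_2,\xi_2)\big),\\
\lev S_{i+1}-a&=\max\big(\nu_1+\nu_2,\ \nu_1+\nu_2+\zeta_1-\xi_1,\ \nu_1+\zeta_1-\eta_1+\max(\zeta_2,\xi_2)\big).
\end{align*}
Together these are maxima of eight linear terms, two of which are the invariants $\lambda_1+\lambda_2$ and $\nu_1+\nu_2$. The word $\pl{b_1}\mi{c_1}\pl{b_2}\mi{c_2}$ has $\min(c_1+c_2,b_1+c_2,b_1+b_2)$ pairs. Hence
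\begin{align*}
&\lambda_1+\lambda_2+\nu_1-\eta_1-p(\sD_2\sD_1\sU_1)\\
&\qquad=\max(\lambda_1+\lambda_2+\xi_1-\zeta_1,\ \lambda_1+\xi_1-\eta_1+\zeta_2,\ \nu_1+\zeta_1-\eta_1+\zeta_2),\\
&\nu_1+\nu_2+\lambda_1-\eta_1-p(\sD_1\sU_1\sU_2)\\
&\qquad=\max(\nu_1+\nu_2+\zeta_1-\xi_1,\ \nu_1+\zeta_1-\eta_1+\xi_2,\ \lambda_1+\xi_1-\eta_1+\xi_2).
\end{align*}
These two invariants account for the other six terms.
\end{proof}

\begin{cor}\label{glreg}
The set $\SSOT^X_n(\lambda,\nu;m)$, with weight function $\size$ and the operators $\te_i,\tf_i$ for $i>0$, is a regular $\gl_m$-crystal.
\end{cor}

\begin{proof}
By Lemma \ref{level}, the set is closed under the operators. If $|i-j|\ge2$, the operators with indices $i$ and $j$ involve disjoint pairs of strips, so they generate products of strings. For the indices $i$ and $i+1$, apply Proposition \ref{decomp} and Lemma \ref{mat} to the three strips $S_i,S_{i+1},S_{i+2}$. Now use (F1).
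\end{proof}

\subsection{Proof of Theorem \ref{main}(2)}

Locality is clear from the definition. We show that $\SSOT^X_n(\nu;m)$ is seminormal, that it is regular, and that it has a unique highest element.

\smallskip\noindent\emph{Step 1: seminormality.}
Only the index $0$ remains to be checked. In types $B$ and $C$, put $\delta=1$ and $\delta=2$ respectively. The operator $\te_0$ can be applied $d_1/\delta$ times, and $\tf_0$ can be applied $(n-2\lambda^1_1-d_1)/\delta$ times. The difference is $(n-2\size S_1)/\delta=\langle\wt T,\alpha_0^\vee\rangle$, as required.

In type $D$, let $a=\lambda^1_1-\zeta^2_1$. Then
$$\lev S_1\le\lev S_2=|\lambda^2|+a,\qquad \size S_1+\size S_2=|\lambda^2|+2a.$$
So $\te_0$ can be applied $a$ times and $\tf_0$ can be applied $n-|\lambda^2|-a$ times. The difference is again $\langle\wt T,\alpha_0^\vee\rangle$.

\smallskip\noindent\emph{Step 2: the pairs $\{0,j\}$.}
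By (F1) and Corollary \ref{glreg}, these are the only pairs left. If $j\ge2$ in types $B,C$, or $j\ge3$ in type $D$, the two operators involve different strips and generate products of strings. The same conclusion holds for $j=1$ in type $D$. Indeed, there $\te_1$ involves only $\sU$, while $\te_0$ and $\tf_0$ involve only $a$ and $|\lambda^2|$.

\emph{Types $B$ and $C$, $j=1$.} Fix $\lambda^2$ and the strips after $S_2$, and let $Y$ be the resulting subset. An element $T\in Y$ is determined by $(d,a,d')$ and $y=\lambda^2_1-\zeta^2_1$. After we cancel the pairs in $\sU$, its $1$-signature is
$$\sZ(d,a,d')\cdot\mi{y}\pl{\lambda^2_1-\lambda^2_2-y}.$$
Let $\iota(T)\in\B(\infty)$ have $0$-datum $(d/\delta,a,d'/\delta,y)$. The corresponding roots are $\delta\e_1$, $\e_1+\e_2$, $\delta\e_2$, $\e_2-\e_1$. Since $\size S_1=\lambda^2_1-y+a+d$ and $\size S_2=\lambda^2_2+y+a+d'$, the difference $\wt T-\wt\iota(T)$ is constant on $Y$. Clearly $\iota$ commutes with $\te_0$.

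Let $h=\min(a+(d-d')_+,y)$ be the number of pairs in the displayed signature. Put
$$u=\min(a+d,\ y+s),\qquad v=\min(2a+d,\ 2y+s).$$
Checking the cases $d\ge d'$ and $d<d'$ gives $u=s+h$ and $v=\min(L,s+2h)$. So $u$ and $v$ are invariant under $\te_1$. Moreover,
$$\vare_1(T)=a+(d'-d)_++y-h=a+d'+y-u.$$

In type $C$ the root $\alpha_0$ is long. We apply \eqref{trans} to $(d/2,a,d'/2,y)$, for which $(\pi_1,\pi_2)=(v/2,u)$. In type $B$ the root $\alpha_0$ is short. We apply \eqref{trans} to $(y,d',a,d)$, for which $(\pi_1,\pi_2)=(u,v)$, and reverse the result. In both cases the $1$-datum of $\iota(T)$ is
$$\Big(\vare_1(T),\ \frac{2u-v}{\delta},\ v-u,\ \frac{L+s-v}{\delta}\Big).$$
The last three entries are invariant under $\te_1$, so $\iota$ commutes with $\te_1$. By Lemma \ref{recog}, $Y$ is regular.

\emph{Type $D$, $j=2$.} Fix $\lambda^3$ and the later strips, and apply $\Phi$ to the first three strips to get $M\otimes T^+$. The operator $\te_0$ lowers $M_{12}$ by one and changes nothing else. The operator $\te_2$ acts on $\sR(M_{12},M_{13})\otimes T^+$. Fix also $M_{23}$ and the $2$-string containing $T^+$, and put $y=\vare_2(T^+)$.

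Let $\iota(T)$ have $0$-datum $(M_{12},M_{13},y)$, for the roots $\e_1+\e_2$, $\e_1+\e_3$, $\e_3-\e_2$. Then $\wt T-\wt\iota(T)$ is constant, and $\iota$ commutes with $\te_0$. With $h=\min(M_{12},y)$, the $2$-datum of $\iota(T)$ is
$$(M_{13}+y-h,\ \ h,\ \ M_{12}+M_{13}-h).$$
The first entry is $\vare_2(T)$, and the other two are invariant under $\te_2$. So Lemma \ref{recog} applies again.

\smallskip\noindent\emph{Step 3: highest elements.}
Let $T$ be highest, and write $\Phi(T)=M\otimes T^+$. Since $M$ is the first tensor factor, every $-$ in \eqref{Msig} is paired with an earlier $+$ of that word. We show that $M=0$.

The condition $\te_0T=0$ says that the upper left $j\times j$ block of $M$ vanishes, where $j=1$ in types $B,C$ and $j=2$ in type $D$. Suppose this block vanishes for some $j<m$ that is at least the initial value. For $i<j$, the $i$-signature of $M$ begins with $\sR(M_{i,j+1},M_{i+1,j+1})$. Hence $M_{k,j+1}=0$ for $2\le k\le j$. The $j$-signature begins with $\mi{M_{1,j+1}}$ if $j\ge2$, so $M_{1,j+1}=0$ in that case. In types $B$ and $C$ it now begins with $\sZ(0,M_{j,j+1},M_{j+1,j+1})$, which forces both of these entries to vanish. So the block of size $j+1$ vanishes, and $M=0$ by induction.

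It follows that $T^+$ is the highest tableau of shape $\nu$. Thus $T$ is unique, $\size(T)=\nu$, and $\wt(T)=\Lambda$.

Finally, the set is not empty. The tableau with $\lambda^k=(\nu_1,\dots,\nu_k)$, $\zeta^k=\lambda^{k-1}$ and $d_k=0$ has level $2\nu_1$ in types $B,C$ and level $\nu_1+\nu_2$ in type $D$. This level is at most $n$ because $\Lambda$ is dominant. \qed

\subsection{Proof of Theorem \ref{sund}}

Take $g\ge\mu_1$, and let $\nu=(g-\mu_m,\dots,g-\mu_1)$. By Section \ref{patterns}, the Sundaram tableaux of shape $\mu$ are in weight-preserving bijection with $\bigsqcup_\tau\SSOT^C_{2g}(\tau;m)$. Here $\tau$ runs over the partitions with at most $m$ parts such that $\tau/\nu$ is a vertical strip. It suffices to find an explicit $\gl_m$-crystal isomorphism $\Theta$ from this union to $\SSOT^B_{2g}(\nu;m)$. We then define $\te_0$ and $\tf_0$ by transport along $\Theta$ and apply Theorem \ref{main}.

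Let $\mathcal V$ be the crystal of all columns, viewed as subsets $I\subset\{1,\dots,m\}$. By the dual Pieri rule, row-inserting the elements of $I$ in decreasing order gives an isomorphism
$$\mathcal V\otimes\Up(\emptyset,\nu)\cong\bigsqcup_\tau\Up(\emptyset,\tau),\qquad I\otimes P\mapsto(P\leftarrow I).$$
Every partition is uniquely of the form $\rho+\mathbf 1_I$ with all parts of $\rho$ even, where $\mathbf 1_I$ is the indicator vector of $I$. So Lemma \ref{mat} gives an isomorphism $\M^C\otimes\mathcal V\cong\M^B$. Explicitly, it column-inserts $I$ into $P(M)$ and inverts RSK. Combining these maps with $\Phi$, we obtain an isomorphism $\Theta$ between the two sets with no bound on the level:
$$\bigsqcup_\tau\M^C\otimes\Up(\emptyset,\tau)\ \cong\ \M^C\otimes\mathcal V\otimes\Up(\emptyset,\nu)\ \cong\ \M^B\otimes\Up(\emptyset,\nu).$$

It remains to show that $\lev T\le2g$ if and only if $\lev\Theta(T)\le2g$. By Lemma \ref{level}, we may assume that $T$ is $\gl_m$-highest. Then
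$$\Phi(T)=\diag(\rho)\otimes(P\leftarrow I),\qquad \Phi(\Theta(T))=\diag(\rho+\mathbf 1_I)\otimes P,$$
where $\rho$ is a partition with even parts.

Let $u_k(P)$ be the number of entries $\le k$ in the first row of $P$. For a diagonal matrix, \eqref{grow} gives $\lambda^k_1=u_k(T^+)$. So the tableau corresponding to $\diag(\sigma)\otimes T^+$ has level $\max_k(2u_k(T^+)+\sigma_k)$. By Schensted's theorem on increasing subwords,
$$u_k(P\leftarrow I)=\max\Big(u_k(P),\ \max_{j\in I,\ j\le k}u_j(P)+1\Big).$$
Since $\rho$ is weakly decreasing, it follows that
\begin{align*}
\lev T&=\max_k\big(2u_k(P)+\rho_k+2\,\mathbf 1_I(k)\big),\\
\lev\Theta(T)&=\max_k\big(2u_k(P)+\rho_k+\mathbf 1_I(k)\big).
\end{align*}
The numbers $2u_k(P)+\rho_k$ are even, so one level is at most $2g$ exactly when the other is. \qed

\section{Applications}

Let $G=Sp(n)$ and $X=C$, or $G=O(n)$ and $X=D$. The irreducible $G$-modules $V_\lambda$ are indexed by the partitions with $2\lambda'_1\le n$, respectively $\lambda_1'+\lambda_2'\le n$. Let $L(\mu)$ be the irreducible polynomial $GL(n)$-module of highest weight $\mu$, restricted to $G$.

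\subsection{Classical character times Schur function}

For $m\ge\mu_1$, let $H(\lambda,\mu,\nu)$ be the set of $T\in\SSOT^X_n(\lambda',\nu';m)$ such that $\size(T)=\mu'$ and $\vare_i(T)=0$ for $1\le i<m$.

\begin{thm}\label{prod}
The multiplicity $[V_\lambda\otimes L(\mu):V_\nu]$ equals $|H(\lambda,\mu,\nu)|$.
\end{thm}

\begin{proof}
Let $F_m(\lambda,\nu;y)=\sum y^{\size(T)}$, summed over $T\in\SSOT^X_n(\lambda',\nu';m)$. Let $E(z)=\sum_rz^r\wedge^r\mathbb C^n$, with coefficients in the representation ring of $G$.

Let $k\ge2$. Skew Howe duality \cite{How} decomposes $\wedge(\mathbb C^n\otimes\mathbb C^k)$ as $\bigoplus_{\lambda_1\le k}V_\lambda\otimes W_\lambda$. Here $W_\lambda$ is the irreducible module of type $X_k$ with highest weight $\sum_j(\frac n2-\lambda'_j)\e_j$. The coefficient of $\e_j$ in a weight is $\frac n2$ minus the degree in the $j$-th copy of $\mathbb C^n$. By Theorem \ref{main}, this means
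\begin{equation}\label{howe}
E(x_1)\cdots E(x_k)=\sum_{\lambda_1\le k}V_\lambda\,F_k(\emptyset,\lambda;x).
\end{equation}
Use \eqref{howe} for $k$ and for $k+m$ variables, and compare the coefficients of $V_\nu$. This gives
$$F_{k+m}(\emptyset,\nu;x,y)=\sum_\lambda F_k(\emptyset,\lambda;x)\,\big[V_\lambda E(y_1)\cdots E(y_m):V_\nu\big].$$
On the other hand, cutting a tableau after $k$ strips gives
$$F_{k+m}(\emptyset,\nu;x,y)=\sum_\lambda F_k(\emptyset,\lambda;x)\,F_m(\lambda,\nu;y).$$
The polynomials $F_k(\emptyset,\lambda;x)$ are linearly independent, being characters of distinct irreducible modules up to normalization. Taking $k\ge\lambda_1$ and using the dual Cauchy identity, we get
\begin{equation}\label{skewchar}
F_m(\lambda,\nu;y)=\big[V_\lambda E(y_1)\cdots E(y_m):V_\nu\big]=\sum_\mu[V_\lambda\otimes L(\mu):V_\nu]\,s_{\mu'}(y).
\end{equation}
By Corollary \ref{glreg}, the coefficient of $s_{\mu'}(y)$ in $F_m(\lambda,\nu;y)$ is $|H(\lambda,\mu,\nu)|$.
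\end{proof}

For $G=Sp(2g)$ this is \cite[Conjecture 6.2]{Lee}, by Section \ref{compare}. The printed conjecture imposes $\vare_i(T)=0$ only for $i<g$, which agrees with our statement when $\mu_1\le g$. When $\mu_1>g$, the conditions must be imposed for all $i<\mu_1$, as the example $g=1$, $\lambda=\nu=\emptyset$, $\mu=(2)$ shows. For $G=O(n)$ and $\lambda=\emptyset$, the theorem is a branching rule from $GL(n)$ to $O(n)$ with no stability assumption. Another such rule is given in \cite{JK2}.

\subsection{Littlewood--Richardson coefficients for the symplectic group}

From now on $G=Sp(2g)$. Consider the alphabet $1<\dots<g<\overline g<\dots<\overline1$, and regard $j$ and $\overline j$ as the steps that add and remove a box in row $j$. Read a sequence of strictly increasing columns from right to left, each column from top to bottom. We say that it \emph{leads from $\nu$ to $\lambda$} if the resulting path starts at $\nu$, passes only through partitions, and ends at $\lambda$.

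Nakashima's rule \cite{Nak} states that $[V_\nu\otimes V_\mu:V_\lambda]$ is the number of Kashiwara--Nakashima tableaux of shape $\mu$ that lead from $\nu$ to $\lambda$. These tableaux are, in particular, semistandard in the alphabet above.

To $T\in\SSOT^C_{2g}(\lambda',\nu';m)$, with peaks $\kappa^k$, we attach a sequence of columns $K(T)=(K_1,\dots,K_m)$. The column $K_k$ contains $j$ if $\kappa^k/\lambda^k$ has a box in column $j$. It contains $\overline j$ if $\kappa^k/\lambda^{k-1}$ has a box in column $j$. Reading $K_k$ leads from $(\lambda^k)'$ through $(\kappa^k)'$ to $(\lambda^{k-1})'$. So $K$ is a bijection onto the sequences of $m$ columns that lead from $\nu$ to $\lambda$, and $K_k$ has length $\size S_k$.

\begin{thm}\label{LR}
\begin{enumerate}
\item The map $K$ restricts to a bijection from $H(\lambda,\mu,\nu)$ to the semistandard tableaux of shape $\mu$ that lead from $\nu$ to $\lambda$. The number of these tableaux is $[V_\nu\otimes L(\mu):V_\lambda]$.
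\item If $\ell(\mu)\le g$, then $[V_\lambda\otimes V_\mu:V_\nu]$ is the number of $T\in H(\lambda,\mu,\nu)$ for which $K(T)$ is a Kashiwara--Nakashima tableau.
\end{enumerate}
\end{thm}

The case $\nu=\emptyset$ of (1) is the Naito--Sagaki rule. Part (2) answers the question in the introduction of \cite{Lee}.

\begin{proof}
All $G$-modules are self-dual, so $\lambda$ and $\nu$ can be exchanged in these multiplicities. By Theorem \ref{prod} and Nakashima's rule, it suffices to prove that $\vare_i(T)=0$ if and only if the adjacent columns $K_i,K_{i+1}$ form a semistandard tableau.

For a letter $x$, let $N(x)$ be the number of letters $\le x$ in $K_{i+1}$ minus the corresponding number for $K_i$, and put $N(0)=0$. The two columns form a semistandard tableau exactly when $N(x)\le0$ for all $x$. We prove that
\begin{equation}\label{epsN}
\vare_i(T)=\max_xN(x).
\end{equation}

For the rest of the proof we use the local notation of \eqref{two} and Section \ref{compare}, so that the two strips are $\lambda\prec\kappa\succ\mu\prec\theta\succ\nu$. Call the number of signs $-$ minus the number of signs $+$ in a word its \emph{excess}. Then $\vare_i(T)$ is the largest excess of a prefix of \eqref{leesig}.

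Among the prefixes of $\sD(\omega,\theta,\nu)$, the largest excess occurs at the end of the minus signs of some block $\sD_r$, where a large $r$ gives the empty prefix. That excess is
$$A_r=\sum_{q\ge r}(\theta_q-\nu_q)-\sum_{q>r}(\omega_q-\theta_q).$$
Put $w_r=\min(\kappa_r,\theta_r)-\mu_r$. By \eqref{Gamma}, we have $\omega_q-\theta_q=(\kappa_q-\theta_q)_++w_{q-1}$ for $q\ge2$. Also $(\kappa_q-\theta_q)_++w_q=\kappa_q-\mu_q$. So the second sum in $A_r$ equals
$$w_r+\sum_{q>r}(\kappa_q-\mu_q).$$
By interlacing, this is the number of boxes of $\kappa/\mu$ in columns $\le\theta_r$. The first sum is the number of boxes of $\theta/\nu$ in those columns. Hence $A_r=N(\theta_r)$.

As $j$ runs from $0$ to $g$, the function $N(j)$ weakly increases at the columns of $\theta/\nu$ and weakly decreases at the other columns. The columns of $\theta/\nu$ form the intervals $(\nu_r,\theta_r]$. So the maximum of $N(j)$ is attained at some $\theta_r$, possibly $0$, and
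$$\max_rA_r=\max_{0\le j\le g}N(j).$$

Now consider a prefix of \eqref{leesig} that contains all of $\sD(\omega,\theta,\nu)$. Its excess is $\size S_{i+1}-\size S_i$ minus the excess of a suffix of $\sU(\lambda,\kappa,\omega)$. Apply the preceding computation to the two strips in reverse order. It shows that the largest negated excess of such a suffix is
$$\max_{0\le j\le g}\Big(\big|K_i\cap\{\overline j,\dots,\overline1\}\big|-\big|K_{i+1}\cap\{\overline j,\dots,\overline1\}\big|\Big).$$
Adding $\size S_{i+1}-\size S_i=|K_{i+1}|-|K_i|$ gives the maximum of $N(x)$ over the letters $x\ge g$. This proves \eqref{epsN}.
\end{proof}

\subsection{Skew shapes}

By \eqref{howe} and \eqref{skewchar},
\begin{equation}\label{spchar}
F_m(\lambda,\nu;y)=\sum_\mu[V_\lambda\otimes V_\mu:V_\nu]\,F_m(\emptyset,\mu;y).
\end{equation}
So skew SSOT have the character of an $\mathfrak{sp}_{2m}$-module. It is natural to hope that Theorem \ref{main} extends to them, with an operator $\te_0$ acting on the first strip. This fails. The proof also shows that the subset in Theorem \ref{LR}(2) cannot be replaced by one defined through the first strip alone.

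\begin{proposition}\label{nogo}
Let $g=2$ and $\lambda=(8,4)$. The sets $\SSOT^C_4(\lambda',\nu';2)$, with $\nu$ varying, do not admit regular $\mathfrak{sp}_4$-crystal structures with the given $\wt$ and $\te_1$ such that the vanishing of $\te_0T$ depends only on the first strip of $T$.
\end{proposition}

\begin{proof}
Suppose such structures exist. The first strip is determined by $K_1$; call $K_1$ \emph{accepted} if $\te_0T=0$. By \eqref{spchar}, exactly $[V_\lambda\otimes V_\mu:V_\nu]$ elements of $H(\lambda,\mu,\nu)$ have an accepted first column.

Every tableau with at most four boxes leads to $\lambda=(8,4)$ from exactly one partition $\nu$. So for $|\mu|\le4$, Nakashima's rule shows that $[V_\lambda\otimes V_\mu:V_\nu]$ is the multiplicity of the weight $\lambda-\nu$ in $V_\mu$.

Take $\mu=(1,1)$. We find that five of the six columns of length two are accepted, and that the remaining one is $\{1,\overline1\}$ or $\{2,\overline2\}$. Now take $\mu=(2,2)$. There are $20$ semistandard tableaux of this shape, and each of those two columns is the first column of exactly $3$ of them. So $17$ tableaux have an accepted first column. This contradicts $\dim V_{(2,2)}=14$.
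\end{proof}

\end{document}
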